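\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{prb}{Problem}
\newtheorem{lmm}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{dfn}{Definition}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbf e}

\title{Measurable solutions of the Kubert identities and the gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct measurable solutions of the Kubert identities which do not come from the Hurwitz zeta function.
Milnor showed that the continuous solutions of a given weight $s$ form a space of dimension two.
For $\mathrm{Re}(s)>\frac12$, we prove that the measurable ones, taken modulo null functions, form a space of infinite dimension,
and that integrability is the exact borderline:
the dimension is still infinite under the condition $\int\varphi(|f|)<\infty$, for any concave $\varphi(t)=o(t)$.
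The proof combines a correction argument of Menshov's type with almost invariant sets for the maps $x\mapsto nx$.
As an application, we obtain exotic Borel functions with the recurrence, the reflection formula and all the multiplication formulas of the gamma function.
For $\mathrm{Re}(s)<0$, we show that continuity in Milnor's theorem may be replaced by a weak type bound.
\end{abstract}

\section{Introduction}

Let us begin with the identities in the title.
A function $f\colon(0,1)\rightarrow\mathbb C$ is called a Kubert function of weight $s\in\mathbb C$ if
\begin{equation}\label{kub}
f(x)=m^{s-1}\sum_{k=0}^{m-1}f\left(\frac{x+k}{m}\right)\qquad(m=1,2,3,\dots).
\end{equation}
These are the distribution relations of the theory of cyclotomic fields, whose universal solution on $\mathbb Q/\mathbb Z$ was studied by Kubert \cite{Ku}.
Examples are the Bernoulli polynomial $B_n(x)$ (weight $n$), the function $\log|2\sin\pi x|$ (weight $1$) and the Clausen function (weight $2$).
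The continuous solutions are completely known.

\begin{thm}[{Milnor \cite[Theorem 1]{Mi}}]\label{milnor}
For each $s\in\mathbb C$, the continuous Kubert functions of weight $s$ form a vector space of dimension two.
\end{thm}

We say that a function is \emph{classical} if it agrees almost everywhere with an element of this space.
Put $\e(x):=\exp(2\pi\sqrt{-1}x)$. A basis is given by the polylogarithms $\sum_{n\geq1}n^{-s}\e(\pm nx)$ when $\mathrm{Re}(s)>0$,
and by the Hurwitz zeta functions $\zeta(1-s,x)$, $\zeta(1-s,1-x)$ when $s\neq0,1,2,\dots$.

The case $s=1$ concerns the gamma function. Consider the following conditions on a positive function $F$ on $(0,\infty)$:
\begin{itemize}
\item[(Shift)] $F(x+1)=xF(x)$.
\item[(Mult)] $\prod_{k=0}^{m-1}F(x+\frac km)=(2\pi)^{\frac{m-1}{2}}m^{\frac12-mx}F(mx)$ for all $m\geq1$.
\item[(Refl)] $F(x)F(1-x)=\pi/\sin\pi x$ for $0<x<1$.
\end{itemize}
Artin \cite[Chapter 6]{Ar} proved that $\Gamma$ is the only continuous solution of (Shift) and (Mult).
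For any solution, $\log(F/\Gamma)$ is periodic and is a Kubert function of weight $1$.
So, if discontinuities at the integers are allowed, Theorem \ref{milnor} leaves only the functions
\begin{equation}\label{gab}
\Gamma_{b,c}(x):=\Gamma(x)\exp\left(b(\{x\}-\tfrac12)\right)|2\sin\pi x|^{c}\qquad(b,c\in\mathbb R,\ x\notin\mathbb Z),
\end{equation}
where $\{x\}$ is the fractional part.

For many functional equations, measurability is as good as continuity.
This is so for Cauchy's equation and, by a theorem of Bloch \cite{Bl}, for the five term relation of the dilogarithm.
Knuth \cite[\S1.2.4, Exercise 40]{Kn} proposed, as a research problem, to determine the solutions of (\ref{kub}) within special classes of functions.
He called them replicative, and also allowed other constants in place of $m^{s-1}$.
The continuous case is the subject of Yoder \cite{Yo} and of Theorem \ref{milnor}.
The two-variable analogue by Lagarias and Li \cite{LL} assumes both continuity and integrability.
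We study the measurable case, for which the author knows of no earlier result without integrability.

\begin{prb}\label{prob}
Is every Lebesgue measurable Kubert function of weight $s$ classical?
In particular, does every positive measurable solution of {\rm(Shift)} and {\rm(Mult)} agree almost everywhere with some $\Gamma_{b,c}$?
\end{prb}

Null sets have to be ignored here, since there are many solutions supported on a countable set.

When $f$ is integrable and $\mathrm{Re}(s)>0$, the answer is affirmative for a well-known reason: (\ref{kub}) says that $\widehat f(mn)=m^{-s}\widehat f(n)$,
so $f$ is determined by $\widehat f(\pm1)$. This argument is not available for a general measurable function.
On the other hand, it is not clear how to build a counterexample.
The identity for one prime $m=p$ can be enforced by changing $f$ on a set of measure $\frac1p$,
but this destroys the other identities, and moreover $\sum_p\frac1p$ diverges.

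We show that the answer is negative in the half plane $\mathrm{Re}(s)>\frac12$, which contains all positive integral weights.
Let $\mathcal K_s$ be the space of measurable Kubert functions of weight $s$ modulo null functions.
Then our main result (Theorem \ref{main} and Corollary \ref{crl1} in \S\ref{exotic}) gives
\begin{equation}\label{result}
\dim\left(\mathcal K_s\cap L^1\right)=2,\qquad
\dim\Bigl(\mathcal K_s\cap\bigcap_{0<r<1}L^r\Bigr)=\infty\qquad(\mathrm{Re}(s)>\tfrac12).
\end{equation}
In fact, no condition of the form $\int\varphi(|f|)<\infty$ with $\varphi$ concave and $\varphi(t)=o(t)$ makes the dimension finite.

The sections are arranged in the following way.
In \S\ref{rep} we put (\ref{kub}) in a slightly more general form and treat integrable solutions.
In \S\ref{neg} we deal with $\mathrm{Re}(s)<0$, where the classical functions themselves are not integrable.
We prove there that a Kubert function is classical if its distribution function obeys the same bound as that of $\zeta(1-s,x)$ (Theorem \ref{negthm}).
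The remaining sections do not depend on \S\ref{neg}.
In \S\ref{ais} we construct subsets of the circle which are almost invariant under all maps $x\mapsto nx$.
They are used in \S\ref{dil} to exchange a dilation of the polylogarithm, at a small cost, for dilations by integers without small prime factors.
In \S\ref{exotic} we repeat this exchange infinitely often, and obtain (\ref{result}) and its consequence for the gamma function (Corollary \ref{crl2}).

\begin{rmk}
Two ideas in the construction are borrowed.
One is to move a frequency by multiplying by a highly contracted trigonometric polynomial which has mean zero but is close to $1$ in measure.
This belongs to the theory of Menshov representations; see Kozma and Olevskii \cite{KO}.
The other is that actions of amenable groups have almost invariant sets; see del Junco and Rosenblatt \cite{JR} and Schmidt \cite{Sc}.
We prove both in the form which we need.
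\end{rmk}

\begin{rmk}
We do not settle Problem \ref{prob} for $\mathrm{Re}(s)\leq\frac12$.
Our construction needs $\sum_n|n^{-s}|^2<\infty$, while our uniqueness results (Lemma \ref{int} and Theorem \ref{negthm}) need a bound on the size of $f$.
\end{rmk}

\section{Replicative functions}\label{rep}

We work on $\T:=\mathbb R/\mathbb Z$ and write $|U|$ for the Lebesgue measure of $U\subset\T$.
For an integer $n\neq0$, the map $x\mapsto nx$ preserves this measure. We denote the inverse image of $U$ by $n^{-1}U$. Put
\begin{equation*}
A_mf(x):=\frac1m\sum_{k=0}^{m-1}f(x+\tfrac km),\qquad V_nf(x):=f(nx).
\end{equation*}

\begin{dfn}
Let $\lambda\colon\mathbb N\rightarrow\mathbb C$ be completely multiplicative, with $\lambda(1)=1$.
A measurable function $f\colon\T\rightarrow\mathbb C$ is called $\lambda$-replicative if, for every $m\geq1$,
\begin{equation}\label{km}
A_mf=\lambda(m)V_mf\quad\text{almost everywhere.}
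\end{equation}
\end{dfn}

For $\lambda(m)=m^{-s}$, this is (\ref{kub}) with $mx$ in place of $x$.
The next lemma shows that it makes no difference whether we require the identities everywhere or almost everywhere.

\begin{lmm}\label{basic}
\begin{enumerate}
\item If (\ref{km}) holds for all primes $m$, then $f$ is $\lambda$-replicative.
\item A $\lambda$-replicative function agrees almost everywhere with a Borel function which satisfies all the identities at every point
and vanishes at the classes of all real algebraic numbers. If the former is real and odd, then the latter can be taken real and odd.
\end{enumerate}
\end{lmm}

\begin{proof}
If (\ref{km}) holds for $m$ and $n$, then almost everywhere
\begin{equation*}
A_{mn}f(x)=\frac1n\sum_{j=0}^{n-1}A_mf(x+\tfrac{j}{mn})=\lambda(m)(A_nf)(mx)=\lambda(mn)f(mnx).
\end{equation*}
This gives (i). For (ii), take a Borel representative, real if $f$ is real.
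Let $Z$ be a Borel null set containing the classes of the algebraic numbers and all points at which one of the identities (including oddness, if it is assumed) fails.
Write $x\sim y$ if $ax=by$ for some non-zero integers $a,b$.
The saturation $Z^*=\bigcup_{a,b}a^{-1}(bZ)$ of $Z$ under this equivalence relation is again a Borel null set.
The points $x+\frac km$, $mx$ and $-x$ are all equivalent to $x$. Hence it suffices to redefine $f$ to be $0$ on $Z^*$.
\end{proof}

\begin{lmm}\label{int}
Assume that $\lambda(m)\rightarrow0$ as $m\rightarrow\infty$, and let $f$ be $\lambda$-replicative.
\begin{enumerate}
\item If $f$ is integrable, then $\widehat f(0)=0$ and $\widehat f(\pm m)=\lambda(m)\widehat f(\pm1)$ for $m\geq1$.
\item If $\lambda,f$ are real and the positive or the negative part of $f$ is integrable, then $f$ is integrable.
\end{enumerate}
\end{lmm}

\begin{proof}
The operator $A_m$ retains exactly the frequencies divisible by $m$.
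So (\ref{km}) gives $\widehat f(mn)=\lambda(m)\widehat f(n)$, and (i) is the case $n=0,\pm1$.
For (ii), we may assume that the negative part is integrable.
Then $f_H:=\min(f,H)$ is integrable for each $H>0$, and $A_mf_H\rightarrow\int f_H$ in $L^1$, as one sees by approximating $f_H$ by continuous functions.
On the other hand, $A_mf_H\leq\lambda(m)V_mf$, and the right hand side tends to $0$ in measure, since $V_mf$ has the same distribution as $f$.
Hence $\int f_H\leq0$ for all $H$. We conclude by monotone convergence.
\end{proof}

When $\mathrm{Re}(s)>0$, the classical functions are integrable. Thus they make up $\mathcal K_s\cap L^1$ by (i).

\section{Kubert functions of negative weight}\label{neg}

In this section we assume that $\sigma:=\mathrm{Re}(s)<0$, and put $\alpha:=\frac{1}{1-\sigma}\in(0,1)$.
As $\zeta(1-s,x)-x^{s-1}$ is bounded on $(0,1)$, every classical function satisfies
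\begin{equation}\label{weak}
|\{x\in\T\mid|f(x)|>t\}|\leq Ct^{-\alpha}\qquad(t>0)
\end{equation}
with some constant $C$. We prove the converse. Two standard results will be used.
\begin{itemize}
\item (Lusin--Novikov \cite[Theorem 18.10]{Ke}) A Borel subset of a product of two standard Borel spaces, all of whose sections are countable, is a countable union of Borel graphs.
\item (Riesz \cite{Ri}) A measurable positive definite function on $\mathbb R$ agrees almost everywhere with the Fourier transform of a finite positive measure.
\end{itemize}

Let $\Sigma$ be the solenoid, that is, the compact group of sequences $y=(y_m)_{m\geq1}$ in $\T$ with $ny_{mn}=y_m$.
It is a $\mathbb Q$-vector space, with $(y/m)_n=y_{mn}$.
Its characters are $\chi_r(y):=\e((ry)_1)$ for $r\in\mathbb Q$.
We embed $\mathbb R$ in $\Sigma$ by $\iota(u):=(u/m)_m$, so that $\chi_r(\iota(u))=\e(ru)$.
For $x\in\T$, the fiber $\Sigma_x:=\{y\mid y_1=x\}$ is a profinite set.
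It is the disjoint union of the $m$ sets $[m,u]:=\{y\mid y_m=u\}$ with $mu=x$, which we call its cells of level $m$.

\begin{thm}\label{negthm}
Let $\mathrm{Re}(s)<0$. A measurable Kubert function of weight $s$ which satisfies (\ref{weak}) is classical.
\end{thm}

\begin{proof}
We take $f$ as in Lemma \ref{basic}-(ii). The Kubert identities mean that
\begin{equation*}
\mu_x([m,u]):=m^{s-1}f(u)\qquad(mu=x)
\end{equation*}
defines a finitely additive function on the open and closed subsets of $\Sigma_x$.
Let $N_m(x,t)$ be the number of cells $c$ of level $m$ with $|\mu_x(c)|>t$. By (\ref{weak}) we have
\begin{equation}\label{count}
\int_\T N_m(x,t)\,dx=m\,|\{u\mid|f(u)|>tm^{1-\sigma}\}|\leq Ct^{-\alpha}.
\end{equation}

First we show that $\mu_x$ is a purely atomic measure for almost all $x$.
Take $0<\gamma<\alpha<\beta<1$. Put $g(t):=\min(t^\beta,t^\gamma)$ and $v_m(x):=\sum_cg(|\mu_x(c)|)$, where $c$ runs over the cells of level $m$.
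Since $g$ is increasing and subadditive, $v_m\leq v_{mn}$. By (\ref{count}),
\begin{equation*}
\int_\T v_m(x)\,dx\leq C\int_0^\infty g'(t)t^{-\alpha}dt<\infty.
\end{equation*}
Therefore $\sup_mv_m=\lim_nv_{n!}$ is finite on a Borel set $X$ of full measure.
Fix $x\in X$. The numbers $|\mu_x(c)|$ are then bounded, so there is $K$ with $\sum_c|\mu_x(c)|^\beta\leq K$ at every level.
In particular $\mu_x$ has bounded variation, and extends to a complex Borel measure.
Write $\mu_x=\mu'+\mu''$ with $\mu'$ purely atomic and $\mu''$ without atoms.
For $\varepsilon>0$, let $O_n$ be the union of the cells of level $n!$ with $|\mu_x(c)|>\varepsilon$.
There are at most $K\varepsilon^{-\beta}$ of them, so $|\mu''|(O_n)\rightarrow0$.
The other cells contribute at most $K\varepsilon^{1-\beta}$ to $\sum_c|\mu_x(c)|$, and this sum tends to the total variation $\|\mu_x\|$.
Hence $\|\mu_x\|\leq\|\mu'\|+K\varepsilon^{1-\beta}$ for all $\varepsilon$, that is, $\mu''=0$.

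Define $z(y):=\lim_mm^{s-1}f(y_m)$, where $m$ is ordered by divisibility, and put $z(y):=0$ if there is no finite limit.
This is a Borel function on $\Sigma$, and $z(y)=\mu_x(\{y\})$ for $x\in X$, $y\in\Sigma_x$. We have
\begin{equation}\label{zeq}
z(ry)=r^{s-1}z(y)\quad(r\in\mathbb Q_{>0}),\qquad f(x)=\sum_{y\in\Sigma_x}z(y)\quad(x\in X).
\end{equation}

Next we locate the atoms. Put $D:=\{y\mid z(y)\neq0\}$ and
\begin{equation*}
\kappa(B):=\int_X\#(B\cap D\cap\Sigma_x)\,dx\qquad(B\subset\Sigma\text{ Borel}).
\end{equation*}
The integrand is measurable by the theorem of Lusin--Novikov.
Since $\#(mB\cap D\cap\Sigma_x)=\sum_{mu=x}\#(B\cap D\cap\Sigma_u)$, we have $\kappa(rB)=r\kappa(B)$ for $r\in\mathbb Q_{>0}$.
The sets $B_t:=\{y\mid|z(y)|>t^{-1/\alpha}\}$ increase with $t>0$, exhaust $D$, and satisfy $rB_t=B_{rt}$.
Moreover $\kappa(B_t)\leq Ct$ by (\ref{count}) and Fatou's lemma.
It follows that $\kappa(B_t)=c_0t$ with a constant $c_0$.
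If $c_0=0$, then $f=0$ almost everywhere. So assume that $c_0>0$, and let $\pi_t$ be the restriction of $\kappa/(c_0t)$ to $B_t$.
These probability measures depend continuously on $t$ in total variation, and multiplication by $r$ carries $\pi_t$ to $\pi_{rt}$. Put
\begin{equation*}
\psi(t):=\int\chi_1\,d\pi_t,\quad\psi(-t):=\overline{\psi(t)}\quad(t>0),\qquad\psi(0):=1.
\end{equation*}
Then $\psi(r)=\int\chi_r\,d\pi_1$ for all $r\in\mathbb Q$, so $\psi$ is positive definite on $\mathbb Q$.
Being continuous away from $0$, it is positive definite on $\mathbb R$.
By Riesz's theorem and this continuity, there is a positive measure $\omega$ on $\mathbb R$ with $\psi(t)=\int\e(tu)\,d\omega(u)$ for all $t\neq0$.
Its mass $b$ is at most $1$, because $|\psi|\leq1$. Comparing the integrals of the characters, we get
\begin{equation*}
\pi_1=\iota_*\omega+(1-b)\cdot(\text{the Haar measure of }\Sigma).
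\end{equation*}
But $\pi_1$ is carried by $\{y\in D\mid y_1\in X\}$. This set has countable fibers over $\T$, so its Haar measure is $0$.
Hence $b=1$. Thus $\pi_1$ is carried by $\iota(\mathbb R)$, and so are all $\pi_r$ with $r\in\mathbb Q_{>0}$, and $\kappa$.

By (\ref{zeq}), we now have $f(x)=\sum_{k\in\mathbb Z}z(\iota(x+k))$ for almost all $x\in(0,1)$.
The measurable function $|u|^{1-s}z(\iota(u))$ is invariant under the dense subgroup $\mathbb Q_{>0}$ of $\mathbb R_{>0}$.
So it is almost everywhere equal to a constant $c_+$ for $u>0$ and to a constant $c_-$ for $u<0$.
We obtain $f(x)=c_+\zeta(1-s,x)+c_-\zeta(1-s,1-x)$ almost everywhere.
\end{proof}

\section{Almost invariant sets}\label{ais}

The maps $y\mapsto ny$ ($n\geq2$) are ergodic, so they have no invariant sets of intermediate measure.
However, they have common almost invariant sets, and we can prescribe the measure.

\begin{lmm}\label{sets}
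Let $0<\delta\leq\frac12$. There are measurable sets $U_1,U_2,\ldots\subset\T$ such that, as $i\rightarrow\infty$,
\begin{equation*}
|U_i|\rightarrow\delta,\qquad|U_i\triangle n^{-1}U_i|\rightarrow0\quad\text{for every }n\geq1.
\end{equation*}
\end{lmm}

\begin{proof}
Fix $i$, let $M$ be the set of positive divisors of $(i!)^i$, and put $N:=\#M$.
Let $n\leq i$, and let $\Omega(n)$ be the number of its prime factors with multiplicity.
The exponent of each prime $\ell\leq i$ takes at least $i+1$ values on $M$. Hence
\begin{equation}\label{folner}
\#(M\triangle nM)\leq\frac{2\Omega(n)}{i+1}N.
\end{equation}

We claim that the image of the Lebesgue measure under the map
\begin{equation*}
\T\rightarrow\T^M,\qquad y\mapsto\bigl(R\exp(\{my\})\bmod1\bigr)_{m\in M}
\end{equation*}
converges weakly to the Haar measure as $R\rightarrow\infty$.
Indeed, let $(k_m)\in\mathbb Z^M$ be non-zero and put $h(y):=\sum_mk_m\exp(\{my\})$.
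We can divide $[0,1)$ into finitely many intervals, on each of which $h(y)=\sum_mk_mc_m\exp(my)$ with constants $c_m>0$.
This is a non-constant analytic function. So the image of the Lebesgue measure under $h$ is absolutely continuous,
and $\int\e(Rh(y))\,dy\rightarrow0$ by the Riemann--Lebesgue lemma. The claim follows from Weyl's criterion.

Define $\theta\in(0,1)$ by $(1-\theta)^N=1-\delta$. Then $\theta N\leq\log2<1$. Put
\begin{equation*}
I:=\bigl\{y\in\T\bigm|\{R\exp(\{y\})\}<\theta\bigr\},\qquad U_i:=\bigcup_{m\in M}m^{-1}I.
\end{equation*}
By the claim, $|I|\rightarrow\theta$ and $|U_i|\rightarrow1-(1-\theta)^N=\delta$ as $R\rightarrow\infty$.
We choose $R$ so large that $|I|\leq\frac1N$ and $\bigl||U_i|-\delta\bigr|<\frac\delta i$.
Since $n^{-1}U_i=\bigcup_{m\in nM}m^{-1}I$, we obtain $|U_i\triangle n^{-1}U_i|\leq\frac{2\Omega(n)}{i+1}$ for $n\leq i$ from (\ref{folner}).
\end{proof}

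\section{Dilations of the polylogarithm}\label{dil}

For the rest of the paper we assume that
\begin{equation}\label{l2}
\Lambda^2:=\sum_{n=1}^\infty|\lambda(n)|^2<\infty,\qquad\text{and put}\qquad E(x):=\sum_{n=1}^\infty\lambda(n)\e(nx)\in L^2(\T).
\end{equation}
For $\lambda(n)=n^{-s}$, the assumption means that $\mathrm{Re}(s)>\frac12$, and $E$ is the polylogarithm.
Each dilation of $E$ satisfies the identity (\ref{km}) for all but finitely many primes.

\begin{lmm}\label{good}
Let $a$ be a non-zero integer and $\ell$ a prime not dividing $a$. Then $V_aE$ satisfies (\ref{km}) for $m=\ell$.
\end{lmm}

\begin{proof}
The frequency $an$ is divisible by $\ell$ if and only if $n$ is. Therefore $A_\ell V_aE=\sum_n\lambda(\ell n)\e(a\ell nx)=\lambda(\ell)V_\ell V_aE$.
\end{proof}

\begin{dfn}
A gauge is a continuous, concave and strictly increasing function $\varphi\colon[0,\infty)\rightarrow[0,\infty)$
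with $\varphi(0)=0$ and $\lim_{t\rightarrow\infty}\varphi(t)/t=0$.
For a measurable function $f$ on $\T$ or $\T^2$, we put $\rho(f):=\int\varphi(|f|)$.
\end{dfn}

Examples are $t^r$ with $0<r<1$, and $t/\log(e+t)$. We fix a gauge.
By concavity and Jensen's inequality, we have
\begin{equation}\label{rho}
\begin{gathered}
\rho(f+g)\leq\rho(f)+\rho(g),\qquad\rho(cf)\leq\max(1,|c|)\rho(f)\quad(c\in\mathbb C),\\
\rho(f)\leq\varphi(\|f\|_2).
\end{gathered}
\end{equation}
If $\rho(f_k)\rightarrow0$, then $f_k\rightarrow0$ in measure.
If $\sum_k\rho(g_k)<\infty$, then $\sum_kg_k$ converges absolutely almost everywhere, because $\varphi(t)\geq\varphi(1)\min(t,1)$.
In this case $\rho(\sum_kg_k)\leq\sum_k\rho(g_k)$.

The functions $E(x+jy)$ ($j\in\mathbb Z$) are orthogonal in $L^2(\T^2)$.
The key point is that, with respect to $\rho$, the one with $j=0$ can nevertheless be approximated by the others.

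\begin{lmm}\label{key}
For every $\varepsilon>0$, there are $J\geq1$ and complex numbers $w_j$ $(0<|j|\leq J)$ such that the function
\begin{equation}\label{G}
G(x,y):=E(x)+\sum_{0<|j|\leq J}w_jE(x+jy)
\end{equation}
on $\T^2$ satisfies $\rho(G)<\varepsilon$.
\end{lmm}

\begin{proof}
For $u\in L^2(\T)$, put
\begin{equation*}
G_u(x,y):=\sum_{n=1}^\infty\lambda(n)\e(nx)u(ny).
\end{equation*}
The terms are orthogonal, so $\|G_u\|_2=\Lambda\|u\|_2$. For $u(y)=\e(jy)$ we have $G_u=E(x+jy)$.

Since $\varphi(t)=o(t)$, we can choose $0<\delta\leq\frac12$ with $\delta\varphi(\Lambda/\delta)<\varepsilon$.
Take $U_i$ as in Lemma \ref{sets}, and let $u_i$ be the characteristic function of $U_i$ divided by $|U_i|$.
By (\ref{l2}) and dominated convergence,
\begin{equation*}
\|G_{u_i}-E(x)u_i(y)\|_2^2=\frac{1}{|U_i|^2}\sum_{n=1}^\infty|\lambda(n)|^2\,|U_i\triangle n^{-1}U_i|\rightarrow0.
\end{equation*}
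Besides, Jensen's inequality gives
\begin{equation*}
\rho\bigl(E(x)u_i(y)\bigr)=|U_i|\int_\T\varphi\left(\frac{|E(x)|}{|U_i|}\right)dx
\leq|U_i|\,\varphi\left(\frac{\Lambda}{|U_i|}\right)\rightarrow\delta\varphi\left(\frac\Lambda\delta\right).
\end{equation*}
Hence $\rho(G_{u_i})<\varepsilon$ for some $i$, by (\ref{rho}).
The function $u_i$ has mean $1$, so the partial sums of its Fourier series have the form $u=1+\sum_{0<|j|\leq J}w_j\e(jy)$.
They converge to $u_i$ in $L^2$. Therefore $\rho(G_u)<\varepsilon$ for large $J$, and $G_u$ is of the form (\ref{G}).
\end{proof}

We return to one variable by restricting $G$ to a long closed curve in $\T^2$.
Let us call a non-zero integer \emph{$B$-rough} if it has no prime factor $\leq B$.
In the next lemma, it is essential that $B$ may be chosen after $J$ and the $w_j$.

\begin{lmm}\label{exch}
Let $\varepsilon,J,w_j$ be as in Lemma \ref{key}, and let $a$ be $J$-rough.
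Then for every $B$, there are $B$-rough integers $a_j$ $(0<|j|\leq J)$ such that
\begin{equation*}
\rho\Bigl(V_aE+\sum_{0<|j|\leq J}w_jV_{a_j}E\Bigr)<\varepsilon.
\end{equation*}
\end{lmm}

\begin{proof}
Let $P_0$ be the product of the primes $\ell\leq B$ which do not divide $a$. For $k\geq1$, put
\begin{equation*}
P:=P_0(1+k|a|),\qquad a_j:=a+jP.
\end{equation*}
Then $P$ is prime to $a$, and $a_j\neq0$ since $P>|a|$. Let $\ell\leq B$ be a prime.
If $\ell\nmid a$, then $\ell\mid P$, so $\ell\nmid a_j$.
If $\ell\mid a$, then $\ell>J$ and $\ell\nmid jP$, so again $\ell\nmid a_j$. Thus $a_j$ is $B$-rough.

The function to be estimated is $G(ax,Px)$. It suffices to show that
\begin{equation}\label{limit}
\int_\T\varphi(|G(ax,Px)|)\,dx\rightarrow\int_{\T^2}\varphi(|G(x,y)|)\,dx\,dy\qquad(k\rightarrow\infty).
\end{equation}
Suppose that $E$ is replaced in (\ref{G}) by a partial sum $E_N$ of its Fourier series. Then $\varphi(|G|)$ is continuous.
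In this case (\ref{limit}) follows from Weyl's criterion, because for fixed integers $(b,c)\neq(0,0)$ we have $ba+cP\neq0$ for large $P$.
By (\ref{rho}), the replacement changes each integral in (\ref{limit}) by at most
$\varphi\bigl((1+\sum_j|w_j|)\|E-E_N\|_2\bigr)$.
This bound does not depend on $k$ and tends to $0$ as $N\rightarrow\infty$. Hence (\ref{limit}) holds.
\end{proof}

\section{Non-integrable solutions and the gamma function}\label{exotic}

We can now prove the main result. Functions which agree almost everywhere are identified in its statement.

\begin{thm}\label{main}
Let $\lambda$ be completely multiplicative with $\sum_n|\lambda(n)|^2<\infty$, and let $\varphi$ be a gauge.
\begin{enumerate}
\item The integrable $\lambda$-replicative functions are the linear combinations of $E(x)$ and $E(-x)$.
\item For every $\varepsilon>0$, there is $J$ with the following property.
For every $J$-rough integer $a$, there is a $\lambda$-replicative function $f$ with $\rho(f-V_aE)\leq\varepsilon$.
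\item The $\lambda$-replicative functions with $\int\varphi(|f|)<\infty$ form a space of infinite dimension.
If $\lambda$ is real, then so do the real even ones and the real odd ones among them.
\end{enumerate}
\end{thm}

\begin{proof}
The functions $E(\pm x)$ are $\lambda$-replicative by Lemma \ref{good} and Lemma \ref{basic}-(i). So (i) follows from Lemma \ref{int}-(i).

For (ii), we choose all the coefficients before choosing any dilation. Put $C_0:=1$.
For $k=1,2,\dots$ in turn, take $J_k$ and $w^{(k)}_j$ from Lemma \ref{key} for the number $\varepsilon_k:=2^{-k}\varepsilon/C_{k-1}$.
Adding zero coefficients, we may assume that $J_k\geq k$. Then put
\begin{equation*}
C_k:=C_{k-1}\sum_{0<|j|\leq J_k}\max(1,|w_j^{(k)}|).
\end{equation*}
Let $J:=J_1$, and let $a$ be $J$-rough. We construct functions $f_0,f_1,\dots$ such that $f_k$ is a finite sum
\begin{equation}\label{shape}
f_k=\sum_ic_iV_{a_i}E,\qquad\sum_i\max(1,|c_i|)\leq C_k,\qquad\text{each }a_i\text{ is }J_{k+1}\text{-rough}.
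\end{equation}
The $a_i$ need not be distinct. We start with $f_0:=V_aE$.
Suppose that $f_{k-1}=\sum_ic_iV_{a_i}E$ has been constructed. Each $a_i$ is $J_k$-rough.
So Lemma \ref{exch} with $B=J_{k+1}$ provides $J_{k+1}$-rough integers $a_{ij}$ with
\begin{equation*}
\rho\Bigl(V_{a_i}E+\sum_{0<|j|\leq J_k}w_j^{(k)}V_{a_{ij}}E\Bigr)<\varepsilon_k.
\end{equation*}
We put
\begin{equation*}
f_k:=-\sum_i\sum_{0<|j|\leq J_k}c_iw_j^{(k)}V_{a_{ij}}E.
\end{equation*}
This has the shape (\ref{shape}), and (\ref{rho}) gives $\rho(f_k-f_{k-1})\leq C_{k-1}\varepsilon_k=2^{-k}\varepsilon$.
Therefore $f_k$ converges almost everywhere to a function $f$ with $\rho(f-V_aE)\leq\varepsilon$.

Let $\ell$ be a prime. For $k\geq\ell$, the function $f_k$ satisfies (\ref{km}) for $m=\ell$, by (\ref{shape}) and Lemma \ref{good}.
For almost all $x$, the sequence $f_k$ converges at each of the points $x+\frac h\ell$ ($0\leq h<\ell$) and $\ell x$.
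So $f$ satisfies the same identity. By Lemma \ref{basic}-(i), $f$ is $\lambda$-replicative.

We turn to (iii). By (ii), there are $\lambda$-replicative functions $g_p$, indexed by the large primes $p$, with $\rho(g_p)<\infty$ and
\begin{equation}\label{near}
g_p-V_pu\rightarrow0\quad\text{in measure}\qquad(p\rightarrow\infty),
\end{equation}
where $u:=E$. Suppose that the $g_p$ span a space of finite dimension.
The functions $V_pu$ have the same distribution, so the sequence $g_p$ is bounded for the topology of convergence in measure.
On a space of finite dimension, this Hausdorff vector topology is the usual one.
Hence a subsequence of $g_p$ converges in measure, and so does the corresponding subsequence of $V_pu$.
Being bounded in $L^2$, the latter converges in $L^1$.
Since $u$ has mean zero, $\widehat{V_pu}(n)=0$ for $|n|<p$, so the limit is $0$.
This contradicts $\|V_pu\|_1=\|u\|_1>0$.

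Finally, let $\lambda$ be real. Then the functions
\begin{equation*}
\tfrac12\mathrm{Re}\bigl(g_p(x)+g_p(-x)\bigr),\qquad\tfrac12\mathrm{Im}\bigl(g_p(x)-g_p(-x)\bigr)
\end{equation*}
are $\lambda$-replicative and have finite $\rho$. They satisfy (\ref{near}) with $u=\mathrm{Re}\,E$ and $u=\mathrm{Im}\,E$ respectively.
Both are non-zero functions of mean zero, so the same argument applies.
\end{proof}

Take $\lambda(n)=n^{-s}$ and $\varphi(t)=t/\log(e+t)$. Then $\rho(f)<\infty$ implies that $f\in L^r$ for all $0<r<1$.
In view of Lemma \ref{basic}-(ii), we obtain (\ref{result}).

\begin{crl}\label{crl1}
The answer to Problem \ref{prob} is negative for every $s$ with $\mathrm{Re}(s)>\frac12$.
There are infinitely many Borel functions on $(0,1)$, linearly independent modulo classical functions,
which satisfy (\ref{kub}) at every point and belong to $L^r$ for all $0<r<1$.
\end{crl}

For the gamma function, the result takes the following form.

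\begin{crl}\label{crl2}
\begin{enumerate}
\item Let $F$ be a positive measurable solution of {\rm(Shift)} and {\rm(Mult)}.
If the positive or the negative part of $\log F$ is integrable on $(1,2)$, then $F$ agrees almost everywhere with one of the functions $\Gamma_{b,c}$ in (\ref{gab}).
\item For every gauge $\varphi$, there is a positive Borel function $F$ with $\int_1^2\varphi(|\log F|)<\infty$
which satisfies {\rm(Shift)}, {\rm(Mult)} and {\rm(Refl)} at every point and equals $\Gamma$ at every positive algebraic number,
but does not agree almost everywhere with any $\Gamma_{b,c}$.
\end{enumerate}
\end{crl}

\begin{proof}
Write $F=\Gamma\exp(f)$. Then (Shift) says that $f$ is a function on $\T$,
(Mult) says that $A_mf=\frac1mV_mf$ at every point, and (Refl) says that $f(-x)=-f(x)$ for $x\neq0$ in $\T$.
For $\lambda(n)=\frac1n$, we have
\begin{equation*}
\mathrm{Re}\,E(x)=-\log|2\sin\pi x|,\qquad\mathrm{Im}\,E(x)=\pi(\tfrac12-\{x\}).
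\end{equation*}
Also $\log\Gamma$ is bounded on $[1,2]$. Hence (i) follows from Lemma \ref{int}-(ii) and Theorem \ref{main}-(i).
For (ii), Theorem \ref{main}-(iii) gives a real odd $\lambda$-replicative function with $\rho(f)<\infty$ which is not classical.
We take its representative provided by Lemma \ref{basic}-(ii).
\end{proof}

Theorem \ref{main} also applies when $\lambda(n)=0$ for all $n>1$. Then $E(x)=\e(x)$, and (\ref{km}) is a condition on the regular polygons inscribed in a circle.

\begin{crl}\label{crl3}
The real Borel functions $f$ on $\T$ with
\begin{equation*}
\sum_{k=0}^{m-1}f(x+\tfrac km)=0\qquad\text{for all }x\in\T\text{ and }m\geq2
\end{equation*}
form a space of infinite dimension modulo null functions.
The integrable ones agree almost everywhere with linear combinations of $\cos2\pi x$ and $\sin2\pi x$.
\end{crl}

\end{document}
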